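\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theointro}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remarque}[theo]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Tube{\mathrm{Tube}}
\def\Arf{\mathrm{Arf}}
\newcommand{\ed}[1]{\xrightarrow{\,#1\,}}

\begin{document}
\title{Welded knotted objects with the same welded graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satoh's Tube map factors through welded graphs, which encode ribbon presentations of surfaces in $4$--space. In this paper, we determine which welded links and string links have the same welded graph. We show that the infinite family of $\Upsilon$ moves of Audoux, Meilhan and Yasuhara amounts to a single operation of order two, which ties a fixed long knot with six crossings in one component. A closed component absorbs this knot as soon as its peripheral torus enters an odd relation in the second homology of the group. It follows that classical links, and welded knots whose group $G$ satisfies $H_2(G;\Z_2)=0$, are determined by their welded graph up to reversal. For string links, an Arf invariant shows that the description is optimal.
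\end{abstract}

\maketitle

\section*{Introduction}

Welded knot theory originates in the braid-permutation groups of Fenn, Rim\'anyi and Rourke \cite{FRR}. Its topological content was revealed by Satoh \cite{Satoh}, who extended a construction of Yajima \cite{Yajima} into a surjective map, $\Tube$, from welded knotted objects to ribbon surfaces in $4$--space. Any use of welded diagrams as a model for these surfaces raises the question of what this map forgets. It forgets nothing on braids \cite{BH}. On links, it is unchanged when one reverses the orientation together with the signs of the crossings \cite{Winter,IK}. Audoux, Bellingeri, Meilhan and Wagner \cite{ABMW} record as open problems whether this reversal generates the kernel for links, and whether there is any kernel for string links.

The closest earlier work is that of Audoux, Meilhan and Yasuhara \cite{AMY}. They factor the Tube map as
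\[
\{\text{welded (string) links}\}\ed{\psi}\{\text{welded graphs}\}\longrightarrow\{\text{ribbon surfaces}\},
\]
where a welded graph is a Wirtinger presentation considered up to a few natural moves. Welded graphs account for all the moves on diagrams which were known to preserve the Tube image. These are the reversals of closed components, and a large family of local moves, called $\Upsilon$ moves, which are introduced in \cite{AMY} to control the defect of injectivity of $\psi$. It is conjectured there that $\Upsilon$ moves obstruct the injectivity of $\Tube$ in general, for links and for string links.

The purpose of this paper is to compute the fibres of $\psi$. They turn out to be very small, and to be governed by one long knot with six crossings. In the notation of Section \ref{sec:defs}, where vertices are arcs and an edge lists the arcs under which the knot passes, it is
\[
K:\qquad x\ed{y^{-1}x^{-1}x'}y\ed{x'^{-1}x\,y}x'.
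\]
Our two main results are the following.

\begin{theointro}\label{th:1}
Tying $K$ in a given component is a well defined operation on welded links and string links, and performing it twice gives the identity. Moreover:
\begin{itemize}
\item two welded string links have the same welded graph if and only if they differ by tying $K$ in some strands;
\item two welded links have the same welded graph if and only if they differ by tying $K$ in some components and reversing some components.
\end{itemize}
\end{theointro}

\begin{theointro}\label{th:2}
Let $L$ be a welded link with group $G$, and let $\tau_1,\dots,\tau_n\in H_2(G;\Z)$ be the classes of its peripheral tori. If there is a relation $\sum_j d_j\tau_j=0$ with $d_i$ odd, then tying $K$ in the $i^{\text{th}}$ component does not change $L$.

In particular, suppose that $L$ is a classical link, or a welded knot with $H_2(G;\Z_2)=0$. Then every welded link with the same welded graph as $L$ is obtained from $L$ by reversing some components.
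\end{theointro}

For the links in the last statement, $\Upsilon$ moves thus produce nothing beyond the reversals considered by Winter, contrary to what the conjecture of \cite{AMY} suggests. For string links on $n$ strands, Theorem \ref{th:1} bounds the size of a fibre by $2^n$. We complete the picture by checking that this bound is attained.

\begin{theointro}\label{th:3}
Let $L$ be a welded string link on $n$ strands, each of which, taken alone, has infinite cyclic group. Then exactly $2^n$ welded string links have the same welded graph as $L$.
\end{theointro}

This applies for instance to all welded pure braids. On the other hand, some fibres consist of a single element, see Remark \ref{rem:absorb}.

Let us say what is not proved here. Our results describe the first map in the above factorization, so they list the coincidences between Tube images which come from moves on welded graphs. They say nothing about other isotopies of ribbon surfaces, and hence do not give the whole kernel of $\Tube$. Also, when the hypothesis of Theorem \ref{th:2} fails, we do not know whether tying $K$ changes a closed link.

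Two ideas are adapted from elsewhere. The proof of Lemma \ref{lem:aux} is a non-linear form of the commutator trick with an auxiliary index, familiar in the study of relative elementary matrices \cite{Vas}. The invariant used for Theorem \ref{th:3} colours arcs by rotations of the sphere, as in the Casson--Lin invariant \cite{Lin}, and takes its values through a parametrized fixed point index \cite{Dold}. The role played in it by an ordering was suggested by the gyration numbers of symbolic dynamics \cite{BK}.

The paper is organized as follows. Section \ref{sec:defs} describes welded graphs and welded (string) links in a common language. Section \ref{sec:moves} studies the moves which slide a finger along a strand, and reduces all of them to $K$. Theorems \ref{th:1} and \ref{th:3} are proved in Section \ref{sec:class}. Section \ref{sec:links} deals with closed components and contains the proof of Theorem \ref{th:2}.

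\section{Welded graphs and welded string links}\label{sec:defs}

Throughout the paper, $a^b$ stands for $b^{-1}ab$.

\subsection{Welded graphs}

We recall the definitions of \cite{AMY}.

\begin{defi}
A \emph{$w$--graph} is a finite oriented graph, with ordered components and possibly some marked vertices, whose edges are labelled by elements of the free group $F(V)$ on the set $V$ of vertices. An edge from $p$ to $q$ with label $w$ is written $p\ed{w}q$. Its \emph{relator} is $q^{-1}p^w$, and the \emph{group} of the $w$--graph is the quotient of $F(V)$ by all relators. An edge is \emph{trivial} if its label is $1$. A vertex is \emph{idle} if it occurs in no label.

A \emph{welded graph} is a class of $w$--graphs under the following moves and their inverses.
\begin{itemize}
\item[(C)] Contract a trivial edge with distinct ends, not both marked, and identify these ends in all labels.
\item[(OR)] Replace $p\ed{w}q$ by $q\ed{w^{-1}}p$.
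\item[(S)] If all edges at an idle unmarked vertex point away from it, multiply all their labels on the left by the same element.
\item[(R1)] Replace $p\ed{w}q$ by $p\ed{p^{\pm1}w}q$.
\item[(R3)] Insert a conjugate of the relator of an edge, or of its inverse, in the label of another edge.
\end{itemize}
\end{defi}

We only consider two types of $w$--graphs. In the \emph{string link case}, each component is a tree with two ordered marked vertices, and its \emph{core} is the path joining them. In the \emph{link case}, each component has no marked vertex and exactly one cycle, which is its \emph{core}.

\subsection{Diagrams}

\begin{defi}
A \emph{diagram} is a $w$--graph in which each component is equal to its core and is coherently oriented. In the string link case, it runs from the first marked vertex to the second one.
\end{defi}

A Gauss diagram defines a diagram. The vertices are the arcs obtained by cutting the components at the heads of the arrows. Each head gives an edge labelled $v^{\pm1}$, where $v$ is the arc carrying the tail and the exponent is the sign of the arrow. A component without heads is represented by one trivial edge. Conversely, spelling out the labels of a diagram gives a Gauss diagram, up to the order of the tails on each arc, which is irrelevant in welded theory.

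\begin{lemme}\label{lem:W}
Welded (string) links are the classes of diagrams under the following moves and their inverses.
\begin{itemize}
\item[(W1)] Contract a trivial edge which is not the only edge of its component.
\item[(W2)] If $q$ is idle, replace two distinct edges $p\ed{u}q\ed{v}r$ by $p\ed{uv}r$.
\item[(W3)] Replace the label $w$ of an edge from $p$ to $q$ by $p^{\pm1}w$ or by $wq^{\pm1}$.
\item[(W4)] Replace the label of an edge by an element equal to it modulo the relators of the other edges.
\end{itemize}
\end{lemme}

\begin{proof}
Moves W1 and W2 do not change the Gauss diagram, a free cancellation in a label is a Reidemeister move 2, and W3 is a Reidemeister move 1. Up to free cancellations, W4 is generated by the following \emph{substitution}: given an edge $p\ed{w}q$, replace one letter $q^{\pm1}$ in the label of another edge by $w^{-1}p^{\pm1}w$. This pushes the tail of an arrow through the heads of $w$, none of which is its own head. It is a sequence of the usual exchanges of a tail and a head, see \cite[Section 1.1]{AMY} or \cite{MY}.

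Conversely, Reidemeister move 1 is W3 followed by W1, and Reidemeister move 2 is W2 followed by W1. In Reidemeister move 3, the two heads on the bottom strand can be merged into one edge by W2. The two labels of this edge, before and after the move, are equal modulo the relator of the head on the middle strand.
\end{proof}

We write $D\sim D'$ if two diagrams represent the same welded (string) link. The inverse of W1 is called an \emph{expansion}. It replaces a vertex by two copies joined by a trivial edge, and each occurrence of the vertex in a label may be assigned to either copy. In particular we may always assume that the endpoints of the strands are idle and lie away from the portion under consideration.

Moves W1--W4 preserve the welded graph \cite{AMY}, and $\psi$ is the induced map. The \emph{reversal} of a closed component applies OR to all its edges, so it does not change the image under $\psi$. On a Gauss diagram, it reverses the component and the signs of the arrows with head on it.

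\section{Finger moves and their relations}\label{sec:moves}

\subsection{Fingers}

\begin{defi}
A \emph{finger} of a diagram is a pair of consecutive edges
\[
x\ed{w}y\ed{w^{-1}}x'
\]
with three distinct vertices. We call $y$ its \emph{tip}, $x$ and $x'$ its \emph{feet}, and $w$ its \emph{label}.
\end{defi}

The two relators of a finger imply $x=x'$. A finger with idle tip can be removed by W2 and W1.

In this subsection, we fix a finger in a diagram with vertex set $V$, and we denote by $D[w]$ the diagram in which this finger has label $w$. Set $\sigma=x^{-1}x'$. Let $N$ be the normal closure of $\sigma$ in $F(V)$, and let $M$ be the normal closure of $V\setminus\{y\}$. Denote by $|u|$ the exponent sum of $y$ in $u$. Let $\omega\colon F(V)\to\Z[t^{\pm1}]$ be the Fox derivative with respect to $x'$, evaluated by sending $y$ to $t$ and the other vertices to $1$. Thus $\omega(x')=1$, $\omega$ vanishes on the other vertices, and
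\[
\omega(uv)=\omega(u)+t^{|u|}\omega(v).
\]
In particular, $\omega$ is additive on $N$, and
\begin{equation}\label{eq:omega}
\omega\big(g\sigma^{\pm1}g^{-1}\big)=\pm t^{|g|}\qquad\text{for all }g\in F(V).
\end{equation}

The labels of the edges outside the finger can be modified by elements of $N$, using W4. The whole difficulty is to do the same with the label of the finger itself.

\begin{lemme}\label{lem:aux}
If $n\in N$ and $\omega(n)=0$, then $D[nw]\sim D[w]$.
\end{lemme}

\begin{proof}
Since $N\subset M$, the group $N/[N,M]$ is abelian, and it is generated by the elements $y^j\sigma y^{-j}$ for $j\in\Z$. The map $\omega$ vanishes on $[N,M]$ and sends these generators to the basis $(t^j)$. Hence $n\in[N,M]$.

Consider the elements $(v^{u\nu})^{-1}v^u$, with $v\in V\setminus\{y\}$, $u\in F(V)$ and $\nu\in N$. They generate a normal subgroup of $[N,M]$, modulo which $N$ commutes with $M$. So they generate $[N,M]$. As $w$ is arbitrary, we may assume that $n$ is one of them.

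Create an auxiliary finger, outside the given one, with a new tip $a$, with label $u$, and with $v$ as one of its feet. One of its relators reads $a=v^u$. We now apply W4 in three steps, each time on both edges of a finger.
\begin{enumerate}
\item Using $a=v^u$, change the label $w$ into $a^{-1}v^uw$.
\item The relators of the given finger imply $\sigma=1$. Use this to change the label of the auxiliary finger into $u\nu$.
\item Using $a=v^{u\nu}$, change the label $a^{-1}v^uw$ into $nw$.
\end{enumerate}
The tip $a$ is now idle, and we remove the auxiliary finger.
\end{proof}

\begin{lemme}\label{lem:R1}
The diagrams $D[x^{\pm1}w]$, $D[x'^{\pm1}w]$ and $D[wy^{\pm1}]$ are all equivalent to $D[w]$.
\end{lemme}

\begin{proof}
The last case is W3, applied to both edges. In $D[x'^{\pm1}w]$, apply W3 to the second edge and split the first one, to get
\[
x\ed{x'^{\pm1}}p\ed{w}y\ed{w^{-1}}x'.
\]
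The last two relators give $p=x'$. So the first label can be changed into $p^{\pm1}$, and then into $1$, and the first edge can be contracted. The case of $D[x^{\pm1}w]$ is symmetric.
\end{proof}

\subsection{A family of local knots}

\begin{defi}
For $c\in\Z[t^{\pm1}]$, choose $\kappa=\kappa(x,y,x')$ in the normal closure of $\sigma$ in $F(x,y,x')$, with $\omega(\kappa)=c$. We denote by $K_c$ the long knot which consists of a single finger with label $\kappa$.
\end{defi}

By Lemma \ref{lem:aux}, $K_c$ depends only on $c$, and $K_0$ is trivial. By Lemma \ref{lem:R1}, adding an integer to $c$ does not change $K_c$. The relators of $K_c$ give $x=x'$, hence $\kappa=1$ and $y=x$, so its group is infinite cyclic. Taking $\kappa=y^{-1}\sigma y$ and applying Lemma \ref{lem:R1}, we see that the knot of the introduction is
\[
K=K_{t^{-1}}.
\]
To \emph{tie} $K_c$ at a point of a diagram, we create a trivial edge there, and we insert in it a copy of $K_c$ with three new vertices.

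The next statement is the key to the paper. It extracts the obstruction to Lemma \ref{lem:aux} from the finger, in the form of a local knot which no longer interacts with the rest of the diagram.

\begin{prop}\label{prop:extract}
Let $n\in N$ and $c=\omega(n)$. Then $D[nw]$ is equivalent to the diagram obtained from $D[w]$ by tying $K_c$ just before the finger.
\end{prop}

\begin{proof}
By Lemma \ref{lem:R1}, we may multiply $n$ on the left by a power of $\sigma$, and so assume that $c(1)=0$. Let $\kappa$ be a label defining $K_c$. By \eqref{eq:omega}, the element $\kappa(x,wyw^{-1},x')$ of $N$ has image $c$ under $\omega$. By Lemma \ref{lem:aux}, we may assume that it is equal to $n$.

Expand both feet, creating new feet $x_0$ and $x_1$. Assign to them the occurrences of $x$ and $x'$ which come from the first and third arguments of $\kappa$, and no others. After splitting the two edges of the finger, we have
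\[
x\ed{1}x_0\ed{\kappa(x_0,\,wyw^{-1},\,x_1)}a\ed{w}y\ed{w^{-1}}a'\ed{\kappa(x_0,\,wyw^{-1},\,x_1)^{-1}}x_1\ed{1}x'.
\]
The edge from $a$ to $y$ gives $wyw^{-1}=a$. So W4 turns $\kappa(x_0,wyw^{-1},x_1)$ into $\kappa_1=\kappa(x_0,a,x_1)$ in both places. Merge the two edges at $a'$, and split the edge from $a$ to $y$ at a new vertex $b$:
\[
x\ed{1}x_0\ed{\kappa_1}a\ed{\kappa_1^{-1}}b\ed{\kappa_1w}y\ed{w^{-1}\kappa_1^{-1}}x_1\ed{1}x'.
\]
There are now two fingers. The first one gives $x_0=b$, so we can change the label of the second one into $\kappa(b,a,x_1)\,w$. The prefix $\kappa(b,a,x_1)$ lies in the normal closure of $b^{-1}x_1$ and does not involve $y$. By \eqref{eq:omega}, its image under the map $\omega$ of the second finger is $c(1)=0$. Lemma \ref{lem:aux} therefore erases it.

Finally, the second finger gives $x_1=b$, so we can change the label of the first one into $\kappa(x_0,a,b)$. The first finger is now a copy of $K_c$, whose vertices occur in no other label, and the second one has label $w$.
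\end{proof}

\begin{lemme}\label{lem:slide}
The result of tying $K_c$ in a diagram depends only on the welded class of the diagram and on the chosen component.
\end{lemme}

\begin{proof}
Let $x_0$, $a$ and $x_1$ be the vertices of the copy of $K_c$. We first show that it can slide along the component.

The relators of $K_c$ give $x_0=x_1$. By W4, the occurrences in the other labels of the vertex just before $K_c$ can be replaced by the vertex just after it. So $K_c$ can cross a vertex.

To make it cross an edge with label $h$, we write that portion of the diagram as
\[
p\ed{h}z_0\ed{h^{-1}}x_0\ed{\kappa(x_0,a,x_1)}a\ed{\kappa(x_0,a,x_1)^{-1}}x_1\ed{h}z_1\ed{1}q,
\]
where $z_0$ and $z_1$ are new vertices. By W4, we replace $\kappa(x_0,a,x_1)$ by $\kappa'=\kappa(hz_0h^{-1},a,hz_1h^{-1})$. Then $x_0$ and $x_1$ are idle. Merging there leaves a finger with feet $z_0,z_1$, tip $a$ and label $(h^{-1}\kappa'h)h^{-1}$. Since $h$ does not involve $a$, formula \eqref{eq:omega} gives $\omega(h^{-1}\kappa'h)=c$. By Proposition \ref{prop:extract}, this finger can be replaced by $K_c$ followed by a finger with label $h^{-1}$ and idle tip. We remove the latter, and $K_c$ now lies after the edge $h$.

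To conclude, note that $K_c$ can be slid away from the support of any welded Reidemeister move.
\end{proof}

We denote the result by $K_c\cdot D$, the component being clear from the context. Proposition \ref{prop:extract} now reads
\begin{equation}\label{eq:main}
D[nw]\sim K_{\omega(n)}\cdot D[w]\qquad\text{for all }n\in N.
\end{equation}
Applied to the finger of $K_{c'}$, it gives $K_c\cdot K_{c'}\sim K_{c+c'}$.

\subsection{Relations between the local knots}

For two vertices $p$ and $q$, we denote by $\partial_p^{\,q}$ the Fox derivative with respect to $p$, evaluated by sending $q$ to $t$ and the other vertices to $1$.

\begin{prop}\label{prop:exchange}
Let $D$ be a diagram.
\begin{enumerate}
\item Suppose that $D$ contains a finger $x\ed{w}y\ed{w^{-1}}x'$ with $x'$ idle. Let $D'$ be obtained by replacing $x$ by $x'$ in all labels. Then $D'\sim K_c\cdot D$ with $c=\partial_x^{\,y}(w)$.
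\item Suppose that $D$ contains a finger with tip $y$ and label $P$, followed by a finger with tip $z$ and label $Q$, their common foot being idle. Let $D'$ be obtained by exchanging these fingers. Then $D'\sim K_c\cdot D$ with $c=\partial_y^{\,z}(P^{-1}Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Outside the finger, the replacement is a sequence of W4 moves. In the finger, it turns $w$ into an element $w'$ with $w'w^{-1}\in N$ and $\omega(w'w^{-1})=\omega(w')=\partial_x^{\,y}(w)$. Apply \eqref{eq:main}.

(2) Set $U=P^{-1}Q$. By W2, the two fingers of $D$ can be written
\[
x\ed{P}y\ed{U}z\ed{U^{-1}}y'\ed{P^{-1}}x',
\]
with $y'$ idle. Apply (1) to the finger with tip $z$. Then $y$ is idle, and merging at $y$ gives
\[
x\ed{Q}z\ed{Q^{-1}P}y'\ed{P^{-1}}x',
\]
with $y'$ in place of $y$ in all labels. This is $D'$.
\end{proof}

For $j,k\in\Z$, let $E_{j,k}$ be the long knot made of three successive fingers with idle feet, whose tips are $b$, $y$, $z$, in this order, and whose labels are
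\[
p_b=y^j,\qquad p_y=z^kb^{-k},\qquad p_z=y^j.
\]
Let $E'_{j,k}$ be obtained from it by exchanging the last two fingers.

\begin{prop}\label{prop:relations}
The long knot $E'_{j,k}$ is trivial, and $E_{1,1}\sim K$. Moreover $K\cdot K$ is trivial, and $K_c$ is equivalent to $K$ if the derivative $c'(1)$ is odd, and is trivial otherwise.
\end{prop}

\begin{proof}
After merging at the idle feet, $E'_{j,k}$ is
\[
x\ed{y^j}b\ed{1}z\ed{y^{-j}z^kb^{-k}}y\ed{b^kz^{-k}}x'.
\]
Contracting the trivial edge gives $x\ed{y^j}z\ed{y^{-j}}y\ed{1}x'$. Here $z$ is idle, so this knot is trivial.

We now apply Proposition \ref{prop:exchange}(2) in both directions. Since
\[
\partial_y^{\,z}\big(b^kz^{-k}y^j\big)=jt^{-k}\qquad\text{and}\qquad\partial_z^{\,y}\big(y^{-j}z^kb^{-k}\big)=kt^{-j},
\]
we get $E'_{j,k}\sim K_{jt^{-k}}\cdot E_{j,k}$ and $E_{j,k}\sim K_{kt^{-j}}\cdot E'_{j,k}$. Hence $E_{j,k}\sim K_{kt^{-j}}$, and $K_{jt^{-k}+kt^{-j}}$ is trivial. For $j=k=1$, this shows that $E_{1,1}\sim K$ and that $K\cdot K$ is trivial. For $k=1$, it shows that $K_{t^{-j}}$ is the $j^{\text{th}}$ power of $K$. The last assertion follows by additivity in $c$.
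\end{proof}

\begin{remarque}\label{rem:absorb}
Let $J$ be the long knot made of two fingers with idle feet, one with tip $y$ and label $z$, the other with tip $z$ and label $y$. Exchanging them gives the same diagram, up to the names of the vertices. By Proposition \ref{prop:exchange}(2), we have $K\cdot J\sim J$.
\end{remarque}

\section{Classification of the fibres}\label{sec:class}

\subsection{From graphs to diagrams}

We write $D\approx D'$ if $D'$ is equivalent to a diagram obtained from $D$ by tying $K$ in some components. By Lemma \ref{lem:slide} and Proposition \ref{prop:relations}, this is an equivalence relation, and the first assertion of Theorem \ref{th:1} holds.

\begin{lemme}\label{lem:fold}
If $D\approx D'$, then $\psi(D)=\psi(D')$.
\end{lemme}

\begin{proof}
Consider a finger $x\ed{w}y\ed{w^{-1}}x'$. By the inverse of C, replace its tip by an idle trivalent vertex, joined to $y$ by a trivial pendant edge. Orient the three edges away from this vertex, and use S to multiply their labels on the left by $w$. The edges to $x$ and $x'$ become trivial, and we contract them. The finger has become a pendant edge, whose label is $w$ with $x'$ replaced by $x$. For the finger of $K_{t^{-1}}$, with label $y^{-1}\sigma y$, this edge is trivial and can be contracted as well.
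\end{proof}

For the converse, we turn any $w$--graph $\Gamma$ into a diagram. In the link case, we first choose a direction on each core. Using OR, we orient the cores coherently, and all other edges away from the cores. For a vertex $v$ outside the cores, let $r(v)$ be the nearest core vertex, and let $p_v$ be the product of the labels along the path from $r(v)$ to $v$.

\begin{defi}
The diagram $\Lambda(\Gamma)$ is obtained from the cores of $\Gamma$ by replacing each vertex $r$ by a chain of fingers. The chain contains one finger with tip $v$ and label $p_v$ for each $v$ such that $r(v)=r$. One of the feet in the chain keeps the name $r$, and the others are idle.
\end{defi}

By Propositions \ref{prop:exchange} and \ref{prop:relations}, the $\approx$--class of $\Lambda(\Gamma)$ depends neither on the order of the fingers in a chain, nor on which foot is named $r$. We use this freedom constantly below.

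Call $v=r(v)^{p_v}$ the \emph{equation of $v$}. Since each finger identifies its two feet, the following changes preserve the $\approx$--class of $\Lambda(\Gamma)$.
\begin{itemize}
\item[(a)] Changing the label of a core edge, modulo the equations of all vertices and the relators of the other core edges. This is W4.
\item[(b)] Changing the label $p_v$, modulo the equations of the other vertices and the relators of the core edges. Indeed, these follow from the relators outside the finger $v$ together with the equality of its two feet, so the change is a combination of W4 and \eqref{eq:main}.
\item[(c)] Multiplying $p_v$ on the left by $r(v)^{\pm1}$, or on the right by $v^{\pm1}$. This is Lemma \ref{lem:R1}, once the finger $v$ is placed next to $r(v)$.
\end{itemize}

\begin{prop}\label{prop:Lambda}
The $\approx$--class of $\Lambda(\Gamma)$ is invariant under the moves of welded graphs, the directions of the cores being carried along.
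\end{prop}

\begin{proof}
There is nothing to prove for OR.

\emph{Move C.} If the contracted edge lies in a core, we place the fingers at its initial vertex before that vertex, and those at its final vertex after it. The move is then W1. Otherwise, let $b$ be the end of the edge which is further from the core, and let $a$ be the other end. If $a$ is not in the core, then $p_a=p_b$. We make the two fingers adjacent and merge at their common foot, so that their tips are joined by a trivial edge, which we contract. If $a$ is in the core, then $p_b=1$. We place the finger $b$ next to $a$ and contract its two edges.

\emph{Move S}, at an idle vertex $b$. If $b$ is not in a core, only $p_b$ changes, and the finger $b$ can be removed from both diagrams. If $b$ is in a core, all feet in its chain are idle. After merging at these feet, the two diagrams coincide.

\emph{Move R1.} Taking OR into account, the label $w$ of an edge $a\ed{w}b$ is changed into $a^{\varepsilon}w$ or $wb^{\varepsilon}$, with $\varepsilon=\pm1$. For a core edge, we give the name $a$, respectively $b$, to the foot adjacent to that edge, and we apply W3.

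For another edge, let $B$ be the set of vertices at or beyond $b$, and let $r=r(b)$. Only the labels $p_v$ with $v\in B$ change. In the first case, the new label is $r^\varepsilon p_v$ modulo the equation of $a$, or exactly $r^\varepsilon p_v$ if $a=r$. As $a\notin B$, we conclude by (b) and (c). In the second case, the new label of each $v\in B\setminus\{b\}$ is $r^\varepsilon p_v$ modulo the equation of $b$. We change these labels by (b) and (c), and then we change $p_b$ into $p_bb^\varepsilon$ by (c).

\emph{Move R3}, in which the relator $\rho$ of an edge $e'$ is inserted in the label of an edge $e$. Note that if $e'$ is not a core edge, then $\rho$ follows from the equations of those of its ends which are outside the core. So if $e$ is a core edge, we conclude by (a).

Otherwise, let $B$ be the set of vertices beyond $e$. Each $p_v$ with $v\in B$ is multiplied on the left by the same consequence $m$ of $\rho$, and nothing else changes. If no end of $e'$ is in $B$, we conclude by (b). In the remaining case, $e'$ is an edge $a\ed{w}b$ with $a,b\in B$. We first change the labels of the vertices of $B\setminus\{a,b\}$, using (b). We then make the fingers $a$ and $b$ adjacent. Since $p_b=p_aw$, they take the form
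\[
x\ed{p_a}a\ed{w}b\ed{p_b^{-1}}x'.
\]
The middle edge has relator $\rho$. So W4 changes the outer labels into $mp_a$ and $(mp_b)^{-1}$. As $(mp_a)^{-1}(mp_b)=w$, the result consists of the two fingers with their new labels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The first assertion has been proved above. Tying $K$ and reversing components preserve the welded graph, by Lemma \ref{lem:fold} and move OR. Conversely, suppose that two diagrams $D$ and $D'$ are related by moves of welded graphs. We have $\Lambda(D)=D$. In the string link case we also have $\Lambda(D')=D'$, so $D\approx D'$ by Proposition \ref{prop:Lambda}. In the link case, the directions carried from $D$ to $D'$ may disagree with those of $D'$ on some components. Then $\Lambda(D')$ is the diagram $D'$ with these components reversed, and we conclude in the same way.
\end{proof}

\subsection{An invariant of order two}

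To prove Theorem \ref{th:3}, we define an invariant $I\in\Z_2$ of long knots with infinite cyclic group. We first describe the kind of count it relies on.

Fix a point $e\in S^2$, let $X=(S^2)^m$, and let $\Sigma$ be a disc of parameters. Consider a smooth system of equations
\[
u_j=h_j(\theta,u)\qquad(1\le j\le m,\quad\theta\in\Sigma,\quad u\in X).
\]
We say that $\theta$ is \emph{good} if $u=(e,\dots,e)$ is the only solution, and if this solution is non-degenerate. Assume that all points of $\partial\Sigma$ are good.

Near the set of solutions, the vectors $f_j=\exp_{u_j}^{-1}h_j$ form a section $f$ of the pull-back of $TX$ to $\Sigma\times X$. After a small perturbation away from $\partial\Sigma$, the zero set of $f$ is a compact surface $Z$ with one boundary circle. The derivative of $f$ gives an isomorphism $TZ\oplus TX\cong T\Sigma\oplus TX$, hence a stable framing of $Z$. Capping $Z$ with a disc gives a class in the stable stem $\pi_2^s=\Z_2$, namely the Arf invariant of $Z$ \cite{Pon}. We call it the \emph{Arf invariant of the system}. It is unchanged by homotopies of sections whose zeros form a compact set, provided that the points of $\partial\Sigma$ remain good. It has the following properties.

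\begin{itemize}
\item[(A1)] It vanishes if all points of $\Sigma$ are good, and it is additive when $\Sigma$ is cut along an arc of good points.
\item[(A2)] It is unchanged if $h_j$ is replaced by a map which agrees with it wherever the $k^{\text{th}}$ equation holds, for some $k\ne j$.
\item[(A3)] If $h_j$ does not depend on $u_j$, it is unchanged if one deletes the $j^{\text{th}}$ equation and substitutes $h_j$ for $u_j$ in the others.
\end{itemize}

For (A1), the surface is a disc in the first case, and a boundary connected sum in the second. For (A2), the linear homotopy between the two sections does not change the zero set. It preserves non-degeneracy over $\partial\Sigma$, because there the two versions of $df_j$ agree on the kernel of $df_k$. For (A3), we first substitute using (A2). The solution surface is then the graph of $h_j$ over that of the smaller system. The derivative is block triangular, and the extra block is minus the identity of an oriented plane, so the stable framings agree.

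\medskip

Let $D$ be a long knot diagram $v_0\ed{w_1}v_1\ed{w_2}\cdots\ed{w_m}v_m$, whose labels are spelled as words. Let $\mathcal L$ be the set of all occurrences of letters in these words. Denote by $R(u,\alpha)$ the rotation of $S^2$ of angle $\alpha$ about $u\in S^2$. Rotations act on the right, so that
\begin{equation}\label{eq:conj}
g^{-1}R(u,\alpha)g=R(u\cdot g,\alpha).
\end{equation}
The point of the construction is that each occurrence has its own angle. Given $\theta\in\R^{\mathcal L}$ and $u\in X$, we set $u_0=e$, and we evaluate an occurrence $\ell$ of $v_i^{\pm1}$ as $R(u_i,\pm\theta_\ell)$. The \emph{system of $D$} is
\[
u_j=u_{j-1}\cdot w_j(\theta,u)\qquad(1\le j\le m).
\]
It always has the solution $(e,\dots,e)$. Its linearization there is the same system for rotations of the Euclidean plane, with $e$ replaced by the origin.

\begin{lemme}\label{lem:good}
\begin{enumerate}
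\item If, for some $i$, all occurrences of letters other than $v_i^{\pm1}$ have their angle in $2\pi\Z$, then $\theta$ is good.
\item If the group of $D$ is infinite cyclic, then every point $(\alpha,\dots,\alpha)$ is good.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) All rotations in the system are about $u_i$. So $u_i$ is the image of $e$ under a rotation about $u_i$, which forces $u_i=e$. Then all $u_j$ are equal to $e$.

(2) By \eqref{eq:conj}, a solution defines a representation $v_j\mapsto R(u_j,\alpha)$ of the group. The $v_j$ are all equal in this group. So all these rotations are equal to $R(e,\alpha)$ and fix $e$, and $u_j=e$ by induction on $j$.

In both cases, the same argument in the plane proves non-degeneracy.
\end{proof}

We consider two kinds of paths from $(0,\dots,0)$ to $(2\pi,\dots,2\pi)$ in $\R^{\mathcal L}$. The \emph{diagonal} is the straight segment. A \emph{staircase} consists of successive stages $i=0,\dots,m$. At stage $i$, the angles of the occurrences of $v_i^{\pm1}$ go from $0$ to $2\pi$, along any path, while the other angles do not move. Staircases consist of good points, and any two of them are homotopic through staircases.

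\begin{defi}
Suppose that the group of $D$ is infinite cyclic. We define $I(D)\in\Z_2$ as the Arf invariant of the system of $D$, over a disc mapped to $\R^{\mathcal L}$ and bounded by the diagonal and a staircase.
\end{defi}

Since $\R^{\mathcal L}$ is contractible, $I(D)$ does not depend on the disc.

\begin{prop}\label{prop:I}
The number $I(D)$ is an invariant of welded long knots with infinite cyclic group. It vanishes on the trivial knot, and it is additive under the stacking product.
\end{prop}

\begin{proof}
We go through the moves of Lemma \ref{lem:W}.

For a free cancellation, we choose a disc on which the two cancelling letters have the same angle. The two systems are then identical.

For W1 and W2, we eliminate the extra variable by (A3). In the case of W1, the two identified vertices are consecutive, so a staircase of the larger diagram is also a staircase of the smaller one.

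For W3, a new initial letter $v_{j-1}^{\pm1}$ in $w_j$ does not change the system. A new final letter $v_j^{\pm1}$, with angle $\theta_\ell$, rotates $f_j$ by $\pm\theta_\ell$. Rotating instead by $\pm s\theta_\ell$, for $s\in[0,1]$, gives an admissible homotopy.

For W4, let $D'$ be obtained by substituting $w_j^{-1}v_{j-1}^{\pm1}w_j$ for an occurrence $\ell$ of $v_j^{\pm1}$ in a label $w_k$, with $k\neq j$. Map the parameters of $D$ to those of $D'$ as follows: the new letter $v_{j-1}^{\pm1}$ gets the angle $\theta_\ell$, and the letters in the two new copies of $w_j$ get the angles of the corresponding letters of $w_j$. By \eqref{eq:conj}, the two versions of $h_k$ agree wherever the $j^{\text{th}}$ equation holds, so (A2) applies. The diagonal is mapped to the diagonal. Choose for $D$ a staircase whose stage $j$ begins by raising $\theta_\ell$ alone. Its image is a staircase for $D'$, in which this step is the end of stage $j-1$. Hence $I(D)=I(D')$.

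The trivial knot has no letters, so $I$ vanishes on it. For a product $D_1D_2$, a pair of good parameters is good, since the system is triangular. We can thus deform the diagonal, through good points, into the diagonal of $D_1$ followed by that of $D_2$. We complete the disc with a disc for $D_1$, over which the angles of $D_2$ are $0$, and a disc for $D_2$, over which those of $D_1$ are $2\pi$. Additivity follows from (A1) and (A3).
\end{proof}

\begin{prop}\label{prop:IK}
We have $I(K)=1$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:relations}, it suffices to show that $I(E_{1,1})\ne I(E'_{1,1})$. In both diagrams, we merge at the inner feet, and we give the angle $\alpha$ to all letters $y^{\pm1}$, the angle $\beta$ to all letters $z^{\pm1}$, and the angle $\gamma$ to all letters $b^{\pm1}$. Applying (A2) from the first edge to the last one, and eliminating the final vertex by (A3), we bring both systems to the form
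\[
u_b=e\cdot R(u_y,\alpha),\qquad u_y=e\cdot R(u_z,\beta)R(u_b,-\gamma),\qquad u_z=e\cdot R(u_y,\alpha).
\]
The staircase of $E_{1,1}$ raises $\gamma$, $\alpha$, $\beta$ in this order, while that of $E'_{1,1}$ raises $\gamma$, $\beta$, $\alpha$. By (A1), the difference of the two invariants is the Arf invariant over the square $\Sigma$ given by $\gamma=2\pi$ and $(\alpha,\beta)\in[0,2\pi]^2$. Set $\phi(\alpha,u)=e\cdot R(u,\alpha)$. Over $\Sigma$, eliminating $u_b$ and $u_z$ leaves the single equation
\[
u=g(\alpha,\beta,u),\qquad\text{where }g(\alpha,\beta,u)=\phi\big(\beta,\phi(\alpha,u)\big).
\]

The map $\phi$ is equal to $e$ when $\alpha\in\{0,2\pi\}$ or $u=e$, so it induces a map $S^1\wedge S^2\to S^2$. It is the composition of
\[
(\alpha,u)\mapsto\cos(\alpha/2)+u\sin(\alpha/2),
\]
which identifies the unreduced suspension of $S^2$ with the sphere of unit quaternions, and of the Hopf fibration. Hence $\phi$ represents the Hopf class $\eta$, up to sign. The map $S^1\wedge S^1\wedge S^2\to S^2$ induced by $g$ is therefore stably equal to $\eta^2$, which is the non-zero element of $\pi_2^s$.

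It remains to identify this class with the Arf invariant of the equation. Let $B$ be a closed disc centred at $-e$ and not containing $e$. Deform the identity of $S^2$, fixing $e$, into a map $c$ which sends the complement of the interior of $B$ to $e$. This deforms the equation into $u=g(\alpha,\beta,c(u))$. The points of $\partial\Sigma$ remain good, since $g$ is constant over them. The solutions now consist of the disc $\Sigma\times\{e\}$, and of a compact set in the interior of $\Sigma\times B$.

Identify $S^2\setminus\{e\}$ with $\R^2$, so that $B$ is the unit disc. Near that compact set, the section is homotopic to $g(\alpha,\beta,c(u))-u$. The homotopy $g(\alpha,\beta,c(u))-su$, for $s\in[0,1]$, has no zero on the boundary of $\Sigma\times B$, where $g(\alpha,\beta,c(u))=e$. For $s=0$, its framed zero set is the Pontryagin--Thom surface of the map
\[
(\Sigma\times B)/\partial(\Sigma\times B)=S^4\longrightarrow S^2
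\]
induced by $g$. So the Arf invariant is $\eta^2\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
By Theorem \ref{th:1}, the fibre consists of the string links obtained by tying $K$ in the strands of a subset of $\{1,\dots,n\}$. Deleting all strands but the $i^{\text{th}}$ one is well defined on welded string links, and gives here a long knot with infinite cyclic group. By Propositions \ref{prop:I} and \ref{prop:IK}, its invariant $I$ tells whether $i$ belongs to the subset.
\end{proof}

In particular, $K$ is a non-trivial welded long knot whose image under $\Tube$ is trivial.

\section{Links}\label{sec:links}

We now show that a closed component can absorb $K$.

Let $D$ be a link diagram with vertex set $V$ and group $G$. Let $C$ be the $2$--complex of the presentation of $G$, and denote by $\rho_f$ the relator of an edge $f$. The abelianization of the relator of $p\ed{w}q$ is $p-q$. So $H_2(C;\Z)$ is free, with one generator for each component, namely the sum of the $2$--cells of its edges. These cells assemble into a torus spanned by a meridian and a longitude, and $\tau_j$ is the class of the $j^{\text{th}}$ torus in $H_2(G;\Z)$. Recall Hopf's exact sequence \cite[Section II.5]{Brown}
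\[
\pi_2(C)\longrightarrow H_2(C;\Z)\longrightarrow H_2(G;\Z)\longrightarrow0.
\]

\begin{proof}[Proof of Theorem \ref{th:2}]
Suppose that $\sum_jd_j\tau_j=0$. By Hopf's sequence, the corresponding cycle of $C$ is spherical. Hence there is an identity
\[
\prod_k g_k\,\rho_{f_k}^{\,\varepsilon_k}\,g_k^{-1}=1\qquad\text{in }F(V),
\]
in which each edge of the $j^{\text{th}}$ component has total exponent $d_j$.

Choose a vertex $x$ on the $i^{\text{th}}$ component, and let $f$ be the edge which starts at $x$. Insert a finger $x\ed{1}y\ed{1}x'$, with $y$ and $x'$ idle, so that $f$ now starts at $x'$. This does not change the welded link. Let $n$ be the above product, computed with the relators of the new diagram. Only $\rho_f$ has changed. The element $n$ has three properties:
\begin{itemize}
\item it becomes trivial when $x'$ is replaced by $x$, so $n\in N$;
\item it does not involve $y$, and the exponent sum of $x'$ in it is $d_i$, so $\omega(n)=d_i$;
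\item it is a consequence of the relators of the edges outside the finger.
\end{itemize}
By the third property and W4, we have $D[y^{-1}ny]\sim D[1]$. By the first two and \eqref{eq:main}, we have $D[y^{-1}ny]\sim K_{d_it^{-1}}\cdot D[1]$. If $d_i$ is odd, Proposition \ref{prop:relations} gives $K\cdot D\sim D$, which is the first assertion.

If $L$ is classical, its peripheral tori together bound the exterior of $L$. So there is a relation in which all $d_j$ are equal to $\pm1$. If $L$ is a knot, then $H_2(G;\Z)$ is generated by $\tau_1$. As $H_1(G;\Z)=\Z$, the group $H_2(G;\Z_2)$ vanishes exactly when $\tau_1$ has finite odd order. In both cases every component absorbs $K$, and the second assertion follows from Theorem \ref{th:1}.
\end{proof}

Since the trivial link is classical and is unchanged by reversals, we obtain the following statement, which fails for string links by Theorem \ref{th:3}.

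\begin{cor}
A welded link is trivial if and only if it has the same welded graph as the trivial link.
\end{cor}

\begin{remarque}
The case left open by Theorem \ref{th:2} already occurs for the two-component link with a single classical crossing. Its group is $\Z^2$, and the torus of the lower component generates $H_2(\Z^2;\Z)$. We do not know whether this component absorbs $K$. The invariant $I$ gives no information here, since it is defined for long knots only.
\end{remarque}

\begin{thebibliography}{99}

\bibitem{ABMW} B. Audoux, P. Bellingeri, J.-B. Meilhan and E. Wagner, \emph{Extensions of some classical local moves on knot diagrams}, Michigan Math. J. 67 (2018); arXiv:1510.04237.

\bibitem{AMY} B. Audoux, J.-B. Meilhan and A. Yasuhara, \emph{Welded graphs, Wirtinger groups and knotted punctured spheres}, arXiv:2311.01922.

\bibitem{BK} M. Boyle and W. Krieger, \emph{Periodic points and automorphisms of the shift}, Trans. Amer. Math. Soc. 302 (1987).

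\bibitem{BH} T. Brendle and A. Hatcher, \emph{Configuration spaces of rings and wickets}, Comment. Math. Helv. 88 (2013).

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Dold} A. Dold, \emph{The fixed point index of fibre-preserving maps}, Invent. Math. 25 (1974).

\bibitem{FRR} R. Fenn, R. Rim\'anyi and C. Rourke, \emph{The braid-permutation group}, Topology 36 (1997).

\bibitem{IK} A. Ichimori and T. Kanenobu, \emph{Ribbon torus knots presented by virtual knots with up to four crossings}, J. Knot Theory Ramifications 21 (2012).

\bibitem{Lin} X.-S. Lin, \emph{A knot invariant via representation spaces}, J. Differential Geom. 35 (1992).

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{Arrow calculus for welded and classical links}, Algebr. Geom. Topol. 19 (2019).

\bibitem{Pon} L. S. Pontryagin, \emph{Smooth manifolds and their applications in homotopy theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 11, 1959.

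\bibitem{Satoh} S. Satoh, \emph{Virtual knot presentation of ribbon torus-knots}, J. Knot Theory Ramifications 9 (2000).

\bibitem{Vas} L. N. Vaserstein, \emph{On the normal subgroups of $GL_n$ over a ring}, in Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, Springer, 1981.

\bibitem{Winter} B. Winter, \emph{The classification of spun torus knots}, J. Knot Theory Ramifications 18 (2009).

\bibitem{Yajima} T. Yajima, \emph{On the fundamental groups of knotted $2$-manifolds in the $4$-space}, J. Math. Osaka City Univ. 13 (1962).

\end{thebibliography}

\end{document}
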